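# A short proof of the equivariant group-completion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group and $M$ a $G$-$\mathbb E_\infty$-monoid. Hilman proved that the spherical group ring of $\Omega BM$ is a normed ring spectrum, obtained from the spherical monoid ring of $M$ by inverting $\pi_0(M^G)$. We give a shorter proof of his full theorem. The localisation formula follows from one identity in $\pi_0M$, without multiplicative norms. The normed structure is constructed separately from terminal objects, using only ordinary Kan extension and straightening. We also determine exactly when the localisation formula holds for monoids without transfers.

## 1. Introduction

Throughout, $G$ is a finite group, "category" means $\infty$-category, and $\mathcal S$ is the category of spaces. We write $\mathrm{Fun}^\times$ for functors preserving finite products.

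Let $\mathcal F$ be the category of finite $G$-sets, and let $\mathcal B=\mathrm{Span}(\mathcal F)$. A morphism $X\to Y$ in $\mathcal B$ is a span
$$(g,f)=\big(X\xleftarrow{\ g\ }U\xrightarrow{\ f\ }Y\big).$$
The *backward* spans $(g,\mathrm{id})$ form the subcategory $\mathcal F^{\mathrm{op}}\subset\mathcal B$. The categories of genuine $G$-spaces and of $G$-$\mathbb E_\infty$-monoids are
$$\mathcal S_G=\mathrm{Fun}^\times(\mathcal F^{\mathrm{op}},\mathcal S),\qquad \mathrm{Mack}=\mathrm{Fun}^\times(\mathcal B,\mathcal S).$$
The second is also written $\mathrm{CMon}_G(\underline{\mathcal S}_G)$; see [Nar, Theorem 6.5]. We write $A^H=A(G/H)$ and regard $\mathcal F$ as a full subcategory of $\mathcal S_G$.

Let $\mathrm{Sp}_G$ be the category of genuine $G$-spectra. For $M\in\mathrm{CMon}(\mathcal S_G)$, put $\mathbb S[M]=\Sigma^\infty_+M\in\mathrm{CAlg}(\mathrm{Sp}_G)$. An element $a\in\pi_0M^H$ has a Hurewicz image $[a]\in\pi_0^H\mathbb S[M]$, and $\pi_M^H$ denotes the set of these images. We have $[a+b]=[a][b]$ and $[\mathrm{res}\,a]=\mathrm{res}\,[a]$.

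**Theorem A** (Hilman [Hil, Theorem 3.3]). *Let $M\in\mathrm{CMon}(\mathcal S_G)$, and let $\gamma\colon\mathbb S[M]\to\mathbb S[\Omega BM]$ be induced by group completion.*

*(i) For every $T\in\mathrm{CAlg}(\mathrm{Sp}_G)$, composition with $\gamma$ identifies $\mathrm{Map}(\mathbb S[\Omega BM],T)$ with the space of ring maps $\mathbb S[M]\to T$ that invert $\pi_M^H$ for all $H\le G$. In other words, the localisation $L_{(\underline\pi_M)^{-1}}\mathbb S[M]$ exists and is $\mathbb S[\Omega BM]$.*

*(ii) Suppose that $M$ is a $G$-$\mathbb E_\infty$-monoid. Then:*

- *(a) The induced map $(\pi_M^G)^{-1}\mathbb S[M]\to\mathbb S[\Omega BM]$ from the telescopic localisation is an equivalence. Hence $\underline\pi_\star\mathbb S[\Omega BM]\cong(\pi_M^G)^{-1}\underline\pi_\star\mathbb S[M]$.*
- *(b) The $\mathbb E_\infty$-ring $\mathbb S[\Omega BM]$ lifts to a $G$-$\mathbb E_\infty$-ring, that is, a ring with multiplicative norms.*

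### Previous results

The classical theorem is due to McDuff and Segal [MS], following work of Barratt–Priddy and Quillen. Nikolaus [Nik] proved it by comparing universal properties of ring spectra, and Hilman adapted that argument to prove (i).

To my knowledge, Hilman's is the only proof of (ii) in the literature. It has four steps.

1. Identify $G$-commutative monoids with $G$-commutative algebras for the cartesian structure. This takes an appendix developing a parametrised version of the cartesian patterns of Chu and Haugseng [CH].
2. Lift the adjunction $\Sigma^\infty_+\dashv\Omega^\infty$ to normed algebras. This gives (b).
3. Compute the multiplicative norms of the Hurewicz classes.
4. Use the multiplicative double coset formula to verify a "torsion-extension" condition, which implies (a).

For $G$-spaces, the equivalence in step 1 is also stated in [HHKWZ, Lemma 7.15]. Stewart [Ste] has since proved it for algebras over arbitrary $G$-operads. That theory can replace the appendix, but it leaves steps 2–4 in place.

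### What is new

The proof below needs none of these four steps.

- **Part (a) is independent of (b).** We apply the double coset idea to the transfers of $M$ before stabilising. The proof is then a few lines long and involves no normed rings (§3).
- **Part (b) has a direct construction.** Its only computation is the left adjoint of one inclusion of comma categories (§4). It uses no algebraic patterns, parametrised Kan extensions or Day convolution. We construct just the functor that the theorem requires, and we neither use nor reprove the general equivalence in step 1.
- **There is a converse.** The condition on $\pi_0M$ used to prove (a) is necessary as well as sufficient (§5).

The proof of (i) is Nikolaus's argument, included for completeness.

## 2. Standard facts

We use basic category theory from [HTT] and the following five facts. All five are also part of the background assumed in [Hil]. The last is needed only for (b).

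**(F1) Semiadditivity** [GGN, Corollaries 2.4 and 2.5]. Let $\mathcal A$ be semiadditive and let $\mathcal X$ have finite products. Then $\mathrm{Fun}^\times(\mathcal A,\mathcal X)$ is semiadditive, and the forgetful functor
$$\mathrm{Fun}^\times(\mathcal A,\mathrm{CMon}(\mathcal X))\to\mathrm{Fun}^\times(\mathcal A,\mathcal X)$$
is an equivalence.

The category $\mathcal B$ is semiadditive [Bar, Proposition 4.3], and spans are added by disjoint union. So $\mathrm{Mack}$ is semiadditive, and its objects take values canonically in $\mathrm{CMon}(\mathcal S)$. Restriction to backward spans gives the forgetful functor $\mathrm{fgt}\colon\mathrm{Mack}\to\mathrm{CMon}(\mathcal S_G)$.

**(F2) Group completion.** The functor $\Omega B$ is the reflection of $\mathrm{CMon}(\mathcal S)$ onto the grouplike monoids, and it preserves finite products. Applied objectwise, it is the reflection of $\mathrm{CMon}(\mathcal S_G)$ onto its grouplike objects. For $M\in\mathrm{Mack}$, it likewise gives a map $M\to\Omega BM$ in $\mathrm{Mack}$, compatibly with $\mathrm{fgt}$.

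**(F3) Monoid rings.** The functor $\Sigma^\infty_+\colon\mathcal S_G^\times\to\mathrm{Sp}_G^\otimes$ is a symmetric monoidal left adjoint. Also $\mathrm{CAlg}(\mathcal S_G^\times)\simeq\mathrm{CMon}(\mathcal S_G)$ by [HA, Proposition 2.4.2.5]. This gives an adjunction
$$\mathbb S[-]\colon\mathrm{CMon}(\mathcal S_G)\rightleftarrows\mathrm{CAlg}(\mathrm{Sp}_G):\Omega^\infty,$$
where $\pi_0(\Omega^\infty T)^H$ is the multiplicative monoid of $\pi_0^HT$.

**(F4) Telescopic localisation.** Let $R\in\mathrm{CAlg}(\mathrm{Sp}_G)$, and let $S\subset\pi_0^GR$ be multiplicatively closed. The ring $S^{-1}R$ corepresents the ring maps out of $R$ that invert $S$. For every colimit-preserving functor $F\colon\mathrm{Sp}_G\to\mathrm{Sp}$,
$$\pi_*F(S^{-1}R)\cong S^{-1}\pi_*F(R).$$
Both statements follow from ordinary localisation of $\mathbb E_\infty$-rings [Nik, Appendix A], by setting $S^{-1}R=R\otimes_{R^G}R^G[S^{-1}]$. Here ordinary spectra are regarded as $G$-spectra by inflation.

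**(F5) The definition of normed rings.** A $G$-symmetric monoidal category is a product-preserving functor $\mathcal B\to\mathrm{Cat}_\infty$. We need two of them.

- The functor $\mathcal C$ of $G$-spaces restricts on $\mathcal F^{\mathrm{op}}$ to $X\mapsto(\mathcal S_G)_{/X}$, with its pullback functoriality. A span $(g,f)$ acts by $f_*g^*$, where $f_*$ is right adjoint to $f^*$.
- The functor $\underline{\mathrm{Sp}}$ has $\underline{\mathrm{Sp}}(G/H)=\mathrm{Sp}_H$. Spans act by restrictions, smash products and Hill–Hopkins–Ravenel norms.

By its construction, $\underline{\mathrm{Sp}}$ receives a natural transformation $\Sigma^\infty_+\colon\mathcal C\to\underline{\mathrm{Sp}}$ extending the symmetric monoidal functor of (F3). See [BH, §9], [CHLL, §5] and [HJS, Theorem 4.22].

For a functor $\mathcal D\colon\mathcal B\to\mathrm{Cat}_\infty$, let $\int\mathcal D\to\mathcal B$ be the associated cocartesian fibration. If $\mathcal D$ preserves products, $\mathrm{CAlg}_G(\mathcal D)$ is the category of sections that take backward spans to cocartesian edges. Restriction along $\mathrm{Fin}_*\to\mathcal B$ gives the underlying commutative algebra in $\mathcal D(*)$. A $G$-$\mathbb E_\infty$-ring is an object of $\mathrm{CAlg}_G(\underline{\mathrm{Sp}})$.

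Hilman follows Nardin and Shah in working over the $G$-category $\underline{\mathrm{Fin}}_*$. Their fibrations are the pullbacks of ours along the functor $\underline{\mathrm{Fin}}_*\to\mathcal B$ given by $[U\to G/H]\mapsto U$; see [NS, §2.3] and [BHS]. This functor takes inert maps to backward spans. So a section as above restricts to a $G$-commutative algebra in their sense, with the same underlying commutative algebra.

## 3. The localisation statements

**Proof of Theorem A(i).** Let $\mathrm{GL}_1T\subset\Omega^\infty T$ consist, at each orbit, of the invertible components. It is a grouplike submonoid, and every monoid map $\Omega BM\to\Omega^\infty T$ lands in it. By (F3) and (F2),
$$\mathrm{Map}(\mathbb S[\Omega BM],T)\simeq\mathrm{Map}(\Omega BM,\mathrm{GL}_1T)\simeq\mathrm{Map}(M,\mathrm{GL}_1T).$$
The last space consists of those components of $\mathrm{Map}(M,\Omega^\infty T)\simeq\mathrm{Map}(\mathbb S[M],T)$ that invert every $\pi_M^H$. ∎

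**Proof of Theorem A(ii)(a).** Let $X=G/H$. Transfer to $G$ followed by restriction to $H$ is given by the span $X\leftarrow X\times X\to X$. This span is the disjoint union of the diagonal, which is the identity span, and its complement. So for each $a\in\pi_0M^H$ there is $b\in\pi_0M^H$ with
$$a+b=\mathrm{res}^G_H\,\mathrm{tr}^G_H\,a.\tag{1}$$

Suppose that a ring map $\varphi\colon\mathbb S[M]\to T$ inverts $\pi_M^G$. Then $\varphi[a]\cdot\varphi[b]=\mathrm{res}^G_H\,\varphi[\mathrm{tr}^G_Ha]$ is a unit, so $\varphi[a]$ is a unit. Thus $\varphi$ inverts every $\pi_M^H$.

By (i) and (F4), the rings $(\pi_M^G)^{-1}\mathbb S[M]$ and $\mathbb S[\Omega BM]$ therefore corepresent the same subfunctor of $\mathrm{Map}(\mathbb S[M],-)$. So the canonical map between them is an equivalence. The formula for homotopy groups follows from (F4). ∎

**Corollary B.** *Let $M\in\mathrm{Mack}$, $E\in\mathrm{Sp}_G$ and $K\le G$. Group completion induces a natural isomorphism of $RO(K)$-graded groups*
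$$E^K_\star(M)\big[(\pi_0M^K)^{-1}\big]\cong E^K_\star(\Omega BM).$$

**Proof.** For $\alpha\in RO(K)$, apply (F4) to the functor $\big(S^{-\alpha}\otimes\mathrm{res}^G_K(E\otimes-)\big)^K$. By part (a), the right side is the localisation of $E^K_\star(M)$ at $\mathrm{res}^G_K\pi_0M^G$. By (1), this is also its localisation at $\pi_0M^K$. ∎

Taking $E$ to be the Eilenberg–Mac Lane spectrum of a Mackey functor gives the statement on Bredon homology [Hil, Theorem 1.3].

## 4. The normed structure

The idea is that spaces over a commutative monoid $M$ can be multiplied, by forming $A\times A'\to M\times M\to M$. The terminal object $M$ is automatically an algebra for this product. This idea is familiar from the monoidal Grothendieck construction; see [Ram], and [HJS, Appendix A] for a parametrised version. We carry it out directly over $\mathcal B$, without using those results.

**Lemma 1.** *Let $q\colon\mathcal X\to\mathcal Y$ be a functor each of whose fibres has a terminal object $t_y$. Suppose that $q$ is either a cocartesian fibration, or a cartesian fibration whose transport functors preserve terminal objects. Then $y\mapsto t_y$ extends uniquely to a section of $q$.*

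**Proof.** The fibre of $\mathrm{Map}(x,t_y)\to\mathrm{Map}(qx,y)$ over $\phi$ is $\mathrm{Map}_{\mathcal X_y}(\phi_!x,t_y)$ in the first case and $\mathrm{Map}_{\mathcal X_{qx}}(x,\phi^*t_y)$ in the second. Both are contractible. So $q$ restricts to an equivalence from the full subcategory of fibrewise terminal objects to $\mathcal Y$. ∎

We call this the *terminal section*. By uniqueness, it is compatible with base change in $\mathcal Y$.

Let $\mathcal E\to\mathcal B^{\mathrm{op}}$ be the *cartesian* fibration classified by $\mathcal C$. Its objects are maps of $G$-spaces $A\to X$ with $X\in\mathcal F$. A morphism $(A'\to Y)\to(A\to X)$ consists of a span $X\xleftarrow{g}U\xrightarrow{f}Y$ and a map $A'\to f_*g^*A$ over $Y$. The part $\mathcal E_0$ lying over $\mathcal F\subset\mathcal B^{\mathrm{op}}$ has the same objects, and its morphisms are commutative squares.

The functors $f_*g^*$ preserve terminal objects, so there is a terminal section
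$$u\colon\mathcal B^{\mathrm{op}}\to\mathcal E,\qquad u(Y)=(Y\xrightarrow{\ \mathrm{id}\ }Y).$$
For $M\in\mathrm{Mack}$, let $P_M\colon\mathcal E^{\mathrm{op}}\to\mathcal S$ be the right Kan extension of $M$ along $u^{\mathrm{op}}$. Explicitly,
$$P_M(e)=\lim_{(uY\to e)\in\mathcal K_e^{\mathrm{op}}}M(Y),\qquad\mathcal K_e=\mathcal B^{\mathrm{op}}\times_{\mathcal E}\mathcal E_{/e}.$$
The category $\mathcal K_e$ is essentially small, so this limit exists. We also write $M$ for the underlying $G$-space $M|_{\mathcal F^{\mathrm{op}}}$.

**Lemma 2.** *There is an equivalence $P_M(A\to X)\simeq\mathrm{Map}_{\mathcal S_G}(A,M)$, natural in $(A\to X)\in\mathcal E_0$ and in $M$.*

**Proof.** Put $e=(A\to X)$. A map $uV\to e$ in $\mathcal E_0$ is just a map $V\to A$. This gives a functor $i\colon\mathcal F_{/A}\to\mathcal K_e$. Restricting the limit along $i$ gives a map
$$P_M(e)\longrightarrow\lim_{(V\to A)\in(\mathcal F_{/A})^{\mathrm{op}}}M(V)\simeq\mathrm{Map}_{\mathcal S_G}(A,M),$$
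natural in $e\in\mathcal E_0$ and in $M$. The last equivalence is the Yoneda lemma. Right adjoints are cofinal by [HTT, Theorem 4.1.3.1], so it suffices to show that $i$ has a left adjoint.

First consider $\mathcal J=(\mathcal B^{\mathrm{op}})_{/X}$, whose objects are spans $X\xleftarrow{g}U\xrightarrow{f}Y$. Given $h\colon V\to X$, a morphism $(g,f)\to(h,\mathrm{id})$ is a span $V\leftarrow W\to Y$ together with an isomorphism $W\cong U$ over $X\times Y$. Thus
$$\mathrm{Map}_{\mathcal J}\big((g,f),(h,\mathrm{id})\big)\simeq\mathrm{Map}_{/X}(U,V).$$
So $\mathcal F_{/X}$ is a full reflective subcategory of $\mathcal J$. The unit $\eta\colon(g,f)\to(g,\mathrm{id})$ is given by the span $(\mathrm{id},f)$.

The projection $r\colon\mathcal K_e\to\mathcal J$ is a right fibration, since it is a map between right fibrations over $\mathcal B^{\mathrm{op}}$. Its fibre over $(g,f)$ is $\mathrm{Map}_{/Y}(Y,f_*g^*A)$, and the preimage of $\mathcal F_{/X}$ is $\mathcal F_{/A}$. Transport along $\eta$ is the map
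$$\eta^*\colon\mathrm{Map}_{/U}(U,g^*A)\longrightarrow\mathrm{Map}_{/Y}(Y,f_*g^*A)$$
obtained by applying $f_*$ and using $f_*U\simeq Y$. Under the adjunction $f^*\dashv f_*$, this is composition with the counit $f^*f_*U\to U$. That counit is a map between terminal objects, so $\eta^*$ is an equivalence.

Hence each $k\in\mathcal K_e$ over $(g,f)$ admits a morphism $k\to k'$ over $\eta$, with $k'\in\mathcal F_{/A}$. For $v\in\mathcal F_{/A}$, the induced map
$$\mathrm{Map}(k',v)\longrightarrow\mathrm{Map}(k,v)\tag{2}$$
lies over the equivalence $\mathrm{Map}(rk',rv)\to\mathrm{Map}(rk,rv)$. On the fibre over $\theta\colon rk'\to rv$, it is the map from paths $k'\simeq\theta^*v$ to paths $k\simeq\eta^*\theta^*v$ induced by the equivalence $\eta^*$. So (2) is an equivalence, and $k\mapsto k'$ is left adjoint to $i$. ∎

**Proposition 3.** *The functor $\mathrm{fgt}\colon\mathrm{Mack}\to\mathrm{CMon}(\mathcal S_G)$ lifts to a functor $\mathrm{Mack}\to\mathrm{CAlg}_G(\mathcal C)$, written $M\mapsto\widetilde M$.*

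**Proof.** *Construction.* Let $\mathcal R_M\to\mathcal E$ be the right fibration classified by $P_M$. The composite $\mathcal R_M\to\mathcal E\to\mathcal B^{\mathrm{op}}$ is a cartesian fibration, and the first functor preserves cartesian edges. Straightening gives a functor $\mathcal D_M\colon\mathcal B\to\mathrm{Cat}_\infty$ with a natural transformation $\mathcal D_M\to\mathcal C$, functorially in $M$.

By Lemma 2, the part of $\mathcal R_M$ over $\mathcal E_0$ is the category of diagrams $X\leftarrow A\to M$. Therefore
$$\mathcal D_M(X)\simeq(\mathcal S_G)_{/X\times M},$$
backward spans act by pullback, and $\mathcal D_M(X)\to\mathcal C(X)$ forgets the map to $M$.

Each $\mathcal D_M(X)$ has the terminal object $X\times M$. By Lemma 1, the cocartesian fibration $\int\mathcal D_M\to\mathcal B$ has a terminal section. Pullback preserves these terminal objects, so the section takes backward spans to cocartesian edges. The functor $\int\mathcal D_M\to\int\mathcal C$ preserves cocartesian edges. Composing the two gives
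$$\widetilde M\in\mathrm{CAlg}_G(\mathcal C),\qquad\widetilde M(X)=(X\times M\to X).$$

*Functoriality.* Take instead the terminal section of the cocartesian fibration over $\mathrm{Mack}\times\mathcal B$ classified by $(M,X)\mapsto\mathcal D_M(X)$. This makes $M\mapsto\widetilde M$ a functor. By the naturality in Lemma 2, the part of this fibration over $\mathrm{Mack}\times\{*\}$ is classified by $M\mapsto(\mathcal S_G)_{/M}$. Its terminal section is $M\mapsto\mathrm{id}_M$. So the underlying $G$-space of $\widetilde M$ is naturally that of $M$.

*The underlying monoid.* We now have two functors $\mathrm{Mack}\to\mathrm{CMon}(\mathcal S_G)$, namely $\mathrm{fgt}$ and the functor sending $M$ to the underlying commutative monoid of $\widetilde M$. Both lift the product-preserving forgetful functor $\mathrm{Mack}\to\mathcal S_G$. Products of monoids are detected in $\mathcal S_G$, so both preserve finite products. Since $\mathrm{Mack}$ is semiadditive, they are equivalent by (F1). ∎

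**Proof of Theorem A(ii)(b).** Composing sections with $\int\Sigma^\infty_+$ gives a functor $\mathrm{CAlg}_G(\mathcal C)\to\mathrm{CAlg}_G(\underline{\mathrm{Sp}})$, which commutes with restriction along $\mathrm{Fin}_*\to\mathcal B$. By Proposition 3, for $N\in\mathrm{Mack}$ the $G$-$\mathbb E_\infty$-ring $\Sigma^\infty_+\widetilde N$ therefore has underlying $\mathbb E_\infty$-ring $\mathbb S[N]$, naturally in $N$.

Apply this to the map $M\to\Omega BM$, which lies in $\mathrm{Mack}$ by (F2). It lifts $\mathbb S[\Omega BM]$, and indeed the map $\gamma$, to $G$-$\mathbb E_\infty$-rings. ∎

This completes the proof of Theorem A.

## 5. When the telescopic formula holds

The consequence of (1) used in §3 is exactly what the formula requires.

**Proposition C.** *For $M\in\mathrm{CMon}(\mathcal S_G)$, the following are equivalent.*

1. *The map $(\pi_M^G)^{-1}\mathbb S[M]\to\mathbb S[\Omega BM]$ is an equivalence.*
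2. *For every $H\le G$ and $a\in\pi_0M^H$, there is $b\in\pi_0M^H$ with $a+b\in\mathrm{res}^G_H\pi_0M^G$.*

**Proof.** The proof of Theorem A(ii)(a) shows that the second condition implies the first.

For the converse, recall that the geometric fixed point functor $\Phi^H$ preserves colimits and satisfies $\Phi^H\Sigma^\infty_+A\simeq\Sigma^\infty_+A^H$, naturally in $A$. Let $Q$ be the monoid obtained from $\pi_0M^H$ by inverting $\mathrm{res}^G_H\pi_0M^G$. By (F4), applying $\pi_0\Phi^H$ to the given equivalence yields the canonical map $\mathbb Z[Q]\to\mathbb Z[Q^{\mathrm{gp}}]$.

This map is an isomorphism, so $Q\to Q^{\mathrm{gp}}$ is a bijection and $Q$ is a group. Write the inverse of $a$ in $Q$ as $b'-s$, with $b'\in\pi_0M^H$ and $s\in\mathrm{res}^G_H\pi_0M^G$. Then $a+b'+s'=s+s'$ in $\pi_0M^H$ for some $s'\in\mathrm{res}^G_H\pi_0M^G$. Take $b=b'+s'$. ∎

For example, let $G\neq1$, let $M^1=\mathbb N$ with trivial action, and let $M^H=0$ for all $H\ne1$. The second condition fails for this $M$, so the telescopic formula fails too.
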